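\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\res}{res}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\smallo}{\mathfrak o}
\newcommand{\der}{\partial}
\newcommand{\jet}{\mathrm{j}}
\newcommand{\TO}{T^{\cO}}
\newcommand{\Td}{T^{\der}}
\newcommand{\TdO}{T^{\cO,\der}}
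\newcommand{\kk}{\boldsymbol{k}}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}

\title{Spherical completions of $T$-convex $T$-differential fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be an o-minimal theory of fields. For power bounded $T$, we prove that every $T$-convex $T$-differential field has a spherically complete immediate strict extension. This removes the remaining hypothesis from a theorem of Kaplan, a hypothesis which we show can fail. For arbitrary $T$, where spherically complete models need not exist, we prove that the derivation extends strictly to each of Freni's $T$-$\kappa$-spherical completions. Both results come from a Hahn--Banach theorem for $T$-derivations. For power bounded $T$ and small derivation, we also determine which differential residue fields force the spherical completion to be unique: exactly the linearly surjective ones.
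\end{abstract}

\maketitle

\section*{Introduction}
\noindent
Fix a complete and model complete o-minimal $\cL$-theory $T$ expanding the theory of real closed fields. A \textbf{$T$-convex $T$-differential field}~\cite{Ka22} is a model $K$ of $T$ together with a proper $T$-convex valuation ring $\cO$~\cite{DL95} and a continuous $T$-derivation $\der$~\cite{FK21}. Writing $\smallo$ for the maximal ideal of $\cO$, continuity means that $\der\smallo\subseteq\phi\smallo$ for some $\phi\in K^\times$~\cite[Lemma 4.4.7]{ADH17}. An extension $M$ of $K$ in this class is \textbf{strict}~\cite{ADH18} if, for all $\phi\in K^\times$,
\[
\der\smallo\subseteq\phi\smallo\ \Longrightarrow\ \der\smallo_M\subseteq\phi\smallo_M
\qquad\text{and}\qquad
\der\cO\subseteq\phi\smallo\ \Longrightarrow\ \der\cO_M\subseteq\phi\smallo_M.
\]

\medskip\noindent
Aschenbrenner, van den Dries, and van der Hoeven~\cite{ADH18} constructed spherically complete immediate strict extensions of all valued differential fields of equicharacteristic zero with continuous derivation. Kaplan~\cite[Theorem 7.3]{Ka22} did the same for $T$-convex $T$-differential fields under two hypotheses. The first is that $T$ is power bounded, say with field of exponents $\Lambda$. The second concerns the following subsets of the value group $\Gamma$:
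\[
\Gamma(\der)\ \coloneqq\ \{v\phi:\phi\in K^\times,\ \der\smallo\subseteq\phi\smallo\},\qquad
S(\der)\ \coloneqq\ \{\gamma\in\Gamma:\gamma+\Gamma(\der)=\Gamma(\der)\}.
\]
It requires the convex subgroup $S(\der)$ to be a $\Lambda$-subspace of $\Gamma$. Kaplan leaves open whether this always holds and whether it is needed. It does not always hold: Example~\ref{ex-stabilizer} gives a counterexample for every power bounded $T$ with nonarchimedean $\Lambda$. Our first theorem says that it is not needed.

\begin{theoremA}[Corollary~\ref{cor-power}]\label{thmA}
Suppose $T$ is power bounded. Then every $T$-convex $T$-differential field has a spherically complete immediate strict extension.
\end{theoremA}

\noindent
This settles the existence problem, since for all other $T$ no model with a proper $T$-convex valuation ring is spherically complete; see~\cite{KKS97} and~\cite[Remark 1.13]{Ka22}. Freni~\cite{Fr24} found a substitute which is available for every $T$. Given an uncountable cardinal $\kappa$, the valued $T$-model $(K,\cO)$ has a canonical extension, its \emph{$T$-$\kappa$-spherical completion}, which has the same residue field as $K$ and in which every nested collection of fewer than $\kappa$ balls has a common point. With this substitute, power boundedness can be dropped as well.

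\begin{theoremA}[Corollary~\ref{cor-general}]\label{thmB}
Let $T$ be arbitrary, let $K$ be a $T$-convex $T$-differential field, and let $\kappa$ be uncountable. Then the $T$-$\kappa$-spherical completion of $(K,\cO)$ carries a $T$-derivation which makes it a strict extension of $K$.
\end{theoremA}

\noindent
This applies, for example, to the field of logarithmic-exponential transseries with its exponential function. We derive both theorems from the following analog of Ingleton's nonarchimedean Hahn--Banach theorem~\cite{In52}.

\begin{theoremA}[Theorem~\ref{thm-HB}]\label{thmC}
Let $L$ be a spherically complete immediate extension of $(K,\cO)$, or a $T$-$\kappa$-spherical completion of it, and let $D$ be an $\cO_L$-submodule of $L$. Every $T$-derivation $K\to L$ which maps $\smallo$ into $D$ extends to a $T$-derivation on $L$ which maps $\smallo_L$ into $D$.
\end{theoremA}

\noindent
In particular, any family of continuous $T$-derivations on $K$ extends strictly to one and the same field $L$. Commutation relations cannot be preserved in general; see Proposition~\ref{prop-commuting}.

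\medskip\noindent
The article~\cite{Ka22} ends by asking when the extension in Theorem~\ref{thmA} is unique. Suppose $K$ has \textbf{small derivation}, that is, $\der\smallo\subseteq\smallo$. Then $\der$ induces a $T$-derivation on the residue field $\kk$, and $\kk$ is \textbf{linearly surjective} if each nonzero operator in $\kk[\der]$ maps $\kk$ onto $\kk$. For valued differential fields, uniqueness under this hypothesis was conjectured in~\cite{ADH18}; see~\cite[Section 7.4]{ADH17}, \cite{DPC19}, and~\cite{PC20} for the monotone, finite rank, and asymptotic cases. For $T$-convex $T$-differential fields, Kaplan and Pynn-Coates~\cite{KPC23} proved it when $K$ is monotone, meaning that $\der y\in y\cO$ for all $y$. We remove monotonicity and prove a converse.

\begin{theoremA}[Theorem~\ref{thm-unique} and Proposition~\ref{prop-nonunique}]\label{thmD}
Suppose $T$ is power bounded, and let $\kk$ be a model of $T$ with a $T$-derivation. The following are equivalent:
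\begin{enumerate}
\item[(i)] $\kk$ is linearly surjective;
\item[(ii)] for each $T$-convex $T$-differential field $K$ with small derivation and differential residue field $\kk$, all spherically complete immediate strict extensions of $K$ are isomorphic over $K$.
\end{enumerate}
\end{theoremA}

\noindent
We do not characterize the individual fields $K$ for which uniqueness holds, and we make no uniqueness claim for the derivation in Theorem~\ref{thmB}.

\subsection*{Outline}
The proofs in~\cite{ADH18,Ka22} enlarge $K$ through a chain of differential fields. They treat the case $S(\der)=\{0\}$ first and then coarsen by $S(\der)$. The subspace hypothesis is what makes the coarsened valuation ring $T$-convex. We do not coarsen. We fix the completion $L$ in advance, with no derivation on it, and extend $\der$ one element at a time as a map into $L$. The intermediate fields need not be closed under the derivation, so no differential equation has to be solved.

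\medskip\noindent
Suppose the derivation is defined on $E$ and we wish to adjoin $a$. Each infinitesimal of the form $(a-c)/d$ with $c,d\in E$ confines the derivative of $a$ to a coset of an $\cO_L$-module. These cosets are nested, so they have a common point, as in Ingleton's argument. The main task is to show that these affine conditions imply the conditions coming from all other definable functions of $a$ (Proposition~\ref{prop-affine}). For this we use a maximum principle for definable curves, proved by maximizing a determinant as in Auerbach's lemma on normed spaces. The idea of treating derivations as bounded functionals is suggested by Temkin's seminorm on K\"ahler differentials~\cite{Te16}, though we use no results about it.

\medskip\noindent
Sections~\ref{sec-convex} and~\ref{sec-der} are preparatory, and Section~\ref{sec-strict} proves Theorems~\ref{thmA}--\ref{thmC}. Section~\ref{sec-examples} contains the examples. Section~\ref{sec-unique} treats uniqueness, where we do have to solve an equation. The earlier proofs linearize it on one ball of a nested family, which requires the \emph{configuration properties} of~\cite{DPC19,KPC23}. We linearize it only on the intersection of the family. This is enough because the equation is monic in its highest derivative, so that Newton's method never leaves the intersection.

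\subsection*{Notation and conventions}
The letters $m,n,r$ range over $\N=\{0,1,\ldots\}$. As in~\cite{Ka22}, the theories of models of $T$ with a proper $T$-convex valuation ring, of models of $T$ with a $T$-derivation, and of $T$-convex $T$-differential fields are called $\TO$, $\Td$, and $\TdO$. For $E\models\TO$ we write $\cO_E$, $\smallo_E$, $\Gamma_E$, $\res(E)$ for the valuation ring, maximal ideal, value group, and residue field, and we omit the subscript $K$. The residue of $y$ is $\bar y$. We write $x\preceq y$, $x\prec y$, $x\sim y$ for $vx\geq vy$, $vx>vy$, $x-y\prec x$. A \textbf{closed ball} in $E$ is a set $c+d\cO_E$ with $c\in E$ and $d\in E^\times$, and $E$ is \textbf{spherically complete} if every nested collection of closed balls has a common point. An extension $M$ of $E$ is \textbf{immediate} if each $y\in M^\times$ satisfies $y\sim e$ for some $e\in E^\times$.

\medskip\noindent
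We write $\dcl$ for $\cL$-definable closure and set $E\langle S\rangle\coloneqq\dcl(E\cup S)$. Independence and bases refer to $\dcl$; a tuple called \textbf{independent} without qualification is independent over $\emptyset$. If $X$ is $\cL(E)$-definable and $L$ extends $E$, then $X^L$ is the set defined in $L$ by the same formula. Definable functions keep their names in extensions, and $\nabla_iH$ is the partial derivative of $H$ in the variable with index $i$. We use the following consequences of o-minimality freely; see~\cite{vdD98}.
\begin{enumerate}
\item If a tuple $u$ is independent over $S$, then each $\cL(S)$-definable set containing $u$ is a neighborhood of $u$, and each $\cL(S)$-definable function defined at $u$ is $\cC^2$ on an open $\cL(S)$-definable neighborhood of $u$.
\item Suppose $u$ and $\tilde u$ are $r$-tuples with the same $\cL(E)$-type. Then $(u,w)$ and $(\tilde u,\tilde w)$ have the same $\cL(E)$-type if and only if $w-G(u)$ and $\tilde w-G(\tilde u)$ have the same sign for all $\cL(E)$-definable $G\colon E^r\to E$.
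\end{enumerate}

\section{$T$-convex valuation rings}\label{sec-convex}
\noindent
In this section, $E\subseteq L$ are models of $\TO$. We do not assume that $T$ is power bounded.

\subsection{Weakly immediate elements}
Following~\cite{Fr24}, call $a\in L$ \textbf{weakly immediate over $E$} if $v(a-E)\coloneqq\{v(a-c):c\in E\}$ has no largest element. In particular, $a\notin E$. If $L$ is an immediate extension of $E$, then all elements of $L\setminus E$ are weakly immediate over $E$. For weakly immediate $a$, set
\[
\cA(a|E)\ \coloneqq\ \{(c,d)\in E^2: d>0,\ a-c\prec d\}.
\]

\begin{lemma}\label{lem-approx}
Let $a$ be weakly immediate over $E$.
\begin{enumerate}
\item $v(a-E)=\{vd:(c,d)\in\cA(a|E)\}$.
\item If $X\subseteq E$ is $\cL(E)$-definable and $a\in X^L$, then $c+d\cO_E\subseteq X$ for some $(c,d)\in\cA(a|E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $(c,d)\in\cA(a|E)$, then $vd=v(a-c-d)$. Conversely, given $c_0\in E$, take $c\in E$ with $a-c\prec a-c_0$ and put $d\coloneqq|c-c_0|$. Then $vd=v(a-c_0)$ and $(c,d)\in\cA(a|E)$. For (2), use (1) to find $(c,d)\in\cA(a|E)$ with $d\prec a-p$ for each of the finitely many boundary points $p$ of $X$. The convex set $c+d\cO_L$ contains $a$ and no such $p$, so it lies in $X^L$.
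\end{proof}

\begin{fact}[\cite{Fr24}, Section 3]\label{fact-wim}
If $a$ is weakly immediate over $E$, then $\res(E\langle a\rangle)=\res(E)$, and no element of $E\langle a\rangle$ lies above $\cO_E$ and below all positive elements of $E\setminus\cO_E$. Hence for each $y\in\smallo_{E\langle a\rangle}$ there is $\epsilon\in\smallo_E$ with $|y|<\epsilon$.
\end{fact}

\noindent
This is obvious when $E\langle a\rangle$ is an immediate extension of $E$, which is the only case needed for Theorems~\ref{thmA} and~\ref{thmD}.

\subsection{Completions}
Let $\kappa$ be an uncountable cardinal. We call $L$ a \textbf{$T$-$\kappa$-spherical completion of $E$} if
\begin{enumerate}
\item[(a)] every nested collection of fewer than $\kappa$ closed balls in $L$ has a common point, and
\item[(b)] $L$ has a well-ordered basis $(a_i)_{i<\alpha}$ over $E$ such that each $a_i$ is weakly immediate over $E_i\coloneqq E\langle a_j:j<i\rangle$ and $v(a_i-E_i)$ has cofinality less than $\kappa$.
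\end{enumerate}
In this case $\res(L)=\res(E)$, by Fact~\ref{fact-wim} and induction. A spherically complete immediate extension $L$ of $E$ satisfies (a) and (b) for every $\kappa>|L|$, with any well-ordered basis.

\begin{fact}\label{fact-completion}\
\begin{enumerate}
\item \cite[Corollary 1.12]{Ka22} If $T$ is power bounded, then $E$ has a spherically complete immediate $\TO$-extension.
\item \cite[Theorem B]{Fr24} For any $T$ and any uncountable $\kappa$, there is a $T$-$\kappa$-spherical completion of $E$, unique up to isomorphism over $E$.
\end{enumerate}
\end{fact}

\subsection{Behavior of definable functions}
We begin with the maximum principle.

\begin{lemma}\label{lem-max}
Let $h\colon[-1,1]\to E^n$ be continuous and $\cL(E)$-definable. There are $w_1,\ldots,w_m\in E\cap[-1,1]$ such that, for every $z\in L$ with $|z|\leq1$, we have $h(z)=\sum_i s_ih(w_i)$ for some $s_i\in L$ with $|s_i|\leq 1$.
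\end{lemma}
\begin{proof}
Let $m$ be the dimension of the $E$-linear span of the image of $h$. We may assume $m>0$ and identify this span with $E^m$. The continuous definable function $|\det(h(w_1),\ldots,h(w_m))|$ on the closed and bounded set $[-1,1]^m\subseteq E^m$ attains a maximum, which is positive. Choose $(w_1,\ldots,w_m)$ where it is attained. By Cramer's rule, for each $z\in E\cap[-1,1]$ the coordinates of $h(z)$ in the basis $h(w_1),\ldots,h(w_m)$ have absolute value at most $1$. This is a first-order statement, so it holds in $L$.
\end{proof}

\begin{lemma}\label{lem-cauchy}
Let $a$ be weakly immediate over $E$, let $X\subseteq E$ be open, and let $G\colon X\to E$ be an $\cL(E)$-definable $\cC^1$-function with $a\in X^L$ and $G(a)\prec1$. There are $(c,d)\in\cA(a|E)$ and $\epsilon\in\smallo_E$ such that $[c-d,c+d]\subseteq X$ and
\[
|G(x)|<\epsilon,\qquad |dG'(x)|<\epsilon\qquad\text{for all }x\in[c-d,c+d].
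\]
\end{lemma}
\begin{proof}
Fact~\ref{fact-wim} gives $\epsilon\in\smallo_E$ with $|G(a)|<\epsilon/2$. Since $a\notin E$, we can shrink $X$ to an open interval, still with $a\in X^L$, on which $|G|<\epsilon/2$ and $G'$ is monotone or constant. Take $(c,d)\in\cA(a|E)$ with $c+d\cO_E\subseteq X$. By the mean value theorem, each of $(c-2d,c-d)$ and $(c+d,c+2d)$ contains a point at which $|dG'|<\epsilon$. The inequality then holds between these two points.
\end{proof}

\begin{lemma}\label{lem-rv}
Let $M$ and $N$ be immediate $\TO$-extensions of $E$, and let $u\in M^r$ and $\tilde u\in N^r$ have the same $\cL(E)$-type. For each $\cL(E)$-definable function $F$ defined at $u$, either $F(u)$ and $F(\tilde u)$ are both zero, or there is $e\in E^\times$ with $F(u)\sim e$ and $F(\tilde u)\sim e$. In particular, the $\cL(E)$-isomorphism $E\langle u\rangle\to E\langle\tilde u\rangle$ sending $u$ to $\tilde u$ respects the valuation rings.
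\end{lemma}
\begin{proof}
If $F(u)\neq0$, then immediacy gives $e\in E^\times$ and $\epsilon\in\smallo_E$ with $|F(u)-e|<\epsilon|e|$. This inequality belongs to the $\cL(E)$-type of $u$.
\end{proof}

\section{$T$-derivations}\label{sec-der}
\noindent
Let $E\subseteq L$ be models of $T$. A \textbf{$T$-derivation $\delta\colon E\to L$} is a map such that
\begin{equation}\label{eq-chain}
\delta H(u)\ =\ \nabla H(u)\cdot\delta u
\end{equation}
whenever $H$ is an $\cL(\emptyset)$-definable $\cC^1$-function on an open set $U\subseteq E^n$ and $u\in U$. Such a map is additive and satisfies the Leibniz rule. For $E=L$ we recover the $T$-derivations on $E$ of~\cite{FK21}.

\medskip\noindent
Suppose $E=\dcl(S)$. Each element of $E$ then has the form $H(u)$ as in~\eqref{eq-chain}, with $u$ an independent tuple from $S$. It follows that $\delta$ is determined by its values on $S$, and that $\delta S\subseteq E$ implies $\delta E\subseteq E$. In the latter case, an $\cL$-embedding of $E$ into a model of $\Td$ commutes with the derivations as soon as it does so on $S$.

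\begin{fact}[\cite{FK21}, Lemma 2.13]\label{fact-basis}
Let $B$ be a basis for $L$ over $E$. Given a $T$-derivation on $E$ and a map $B\to L$, there is a unique $T$-derivation on $L$ extending both.
\end{fact}

\begin{lemma}\label{lem-free}
Let $\delta\colon E\to L$ be a $T$-derivation, let $a\in L\setminus E$, and let $b\in L$. Then $\delta$ extends uniquely to a $T$-derivation $\delta_b\colon E\langle a\rangle\to L$ with $\delta_ba=b$.
\end{lemma}
\begin{proof}
Take a basis $B_0$ for $E$ over $\dcl(\emptyset)$, and extend $B_0\cup\{a\}$ to a basis for $L$ over $\dcl(\emptyset)$. Fact~\ref{fact-basis}, applied to the zero derivation on $\dcl(\emptyset)$, gives a $T$-derivation on $L$ which sends $a$ to $b$ and agrees with $\delta$ on $B_0$, hence on $E$. Restrict it to $E\langle a\rangle$. Uniqueness was noted above.
\end{proof}

\noindent
In a model of $\Td$ we write $y'=\der y$, $y^{(i)}=\der^iy$, and
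\[
\jet_r y\ \coloneqq\ (y,y',\ldots,y^{(r-1)}),
\]
so $\jet_0y$ is the empty tuple. We recall from~\cite[Lemma 4.4.2]{ADH17} that a small derivation on a valued field maps the valuation ring into itself.

\section{Constructing strict extensions}\label{sec-strict}
\noindent
Let $E\subseteq L$ be models of $\TO$, and let $D$ be an $\cO_L$-submodule of $L$. Say that a $T$-derivation $\delta\colon E\to L$ is \textbf{$D$-bounded} if $\delta\smallo_E\subseteq D$. In that case,
\begin{equation}\label{eq-product}
\epsilon\,\delta w\ =\ \delta(\epsilon w)-w\,\delta\epsilon\ \in\ D\qquad\text{for all }\epsilon\in\smallo_E,\ w\in\cO_E.
\end{equation}
On adjoining a weakly immediate element, boundedness can be tested on affine functions.

\begin{proposition}\label{prop-affine}
Let $a\in L$ be weakly immediate over $E$, and let $\delta\colon E\langle a\rangle\to L$ be a $T$-derivation whose restriction to $E$ is $D$-bounded. If $\delta\big((a-c)/d\big)\in D$ for all $(c,d)\in\cA(a|E)$, then $\delta$ is $D$-bounded.
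\end{proposition}
\begin{proof}
Let $y\in\smallo_{E\langle a\rangle}$. Write $y=H(e,a)$, with $e\in E^n$ independent and $H$ an $\cL(\emptyset)$-definable function. The tuple $(e,a)$ is independent, so we may take $H$ to be $\cC^1$ with open domain $U$. On $X\coloneqq\{x\in E:(e,x)\in U\}$, define
\[
G(x)\ \coloneqq\ H(e,x),\qquad g(x)\ \coloneqq\ \big(\nabla_1H(e,x),\ldots,\nabla_nH(e,x)\big).
\]
Choose $c,d,\epsilon$ as in Lemma~\ref{lem-cauchy}, and define a continuous $\cL(E)$-definable map $h\colon[-1,1]\to E^{n+2}$ by
\[
h(w)\ \coloneqq\ \big(g(c+dw),\ G'(c+dw),\ wG'(c+dw)\big).
\]
Put $\xi\coloneqq(\delta e,\delta c,\delta d)\in L^{n+2}$. For $w\in E\langle a\rangle$ with $|w|\leq1$, the chain rule gives
\begin{equation}\label{eq-split}
\delta G(c+dw)\ =\ h(w)\cdot\xi+dG'(c+dw)\,\delta w.
\end{equation}

First let $w\in E\cap[-1,1]$. Then $G(c+dw)$ and $dG'(c+dw)$ belong to $\smallo_E$. Thus the left side of~\eqref{eq-split} lies in $D$, and so does the last term by~\eqref{eq-product}. Hence $h(w)\cdot\xi\in D$.

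Now let $z\coloneqq(a-c)/d\prec1$. By Lemma~\ref{lem-max}, $h(z)$ is an $\cO_L$-linear combination of vectors $h(w)$ with $w\in E\cap[-1,1]$, so $h(z)\cdot\xi\in D$. We have $|dG'(a)|<\epsilon$ by elementarity and $\delta z\in D$ by assumption. Taking $w=z$ in~\eqref{eq-split} yields $\delta y\in D$.
\end{proof}

\begin{proposition}\label{prop-step}
Suppose every nested collection of fewer than $\kappa$ closed balls in $L$ has a common point. Let $a\in L$ be weakly immediate over $E$, with $v(a-E)$ of cofinality less than $\kappa$. Then each $D$-bounded $T$-derivation $\delta\colon E\to L$ extends to a $D$-bounded $T$-derivation $E\langle a\rangle\to L$.
\end{proposition}
\begin{proof}
With $\delta_b$ as in Lemma~\ref{lem-free}, set
\[
X_{c,d}\ \coloneqq\ \Big\{b\in L:\delta_b\Big(\frac{a-c}{d}\Big)\in D\Big\}\ =\ \delta c+\frac{a-c}{d}\,\delta d+dD
\]
for $(c,d)\in\cA(a|E)$. By Proposition~\ref{prop-affine}, it is enough to find a point common to these cosets.

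Let $(c_1,d_1),(c_2,d_2)\in\cA(a|E)$ with $d_2\prec d_1$. We claim that $X_{c_2,d_2}\subseteq X_{c_1,d_1}$. Put $z_i\coloneqq(a-c_i)/d_i\prec 1$. Then $z_1=p+qz_2$, where $p\coloneqq(c_2-c_1)/d_1$ and $q\coloneqq d_2/d_1$ lie in $\smallo_E$. If $\delta_bz_2\in D$, then
\[
\delta_bz_1\ =\ \delta p+z_2\,\delta q+q\,\delta_bz_2\ \in\ D,
\]
which proves the claim.

By Lemma~\ref{lem-approx}, there are a limit ordinal $\mu<\kappa$ and pairs $(c_i,d_i)\in\cA(a|E)$, $i<\mu$, with $(vd_i)$ strictly increasing and cofinal in $v(a-E)$. The sets $X_i\coloneqq X_{c_i,d_i}$ decrease, and every $X_{c,d}$ contains one of them. If they are eventually constant, we are done. Otherwise, pass to a strictly decreasing cofinal subsequence and pick $b_i\in X_i\setminus X_{i+1}$. Then $b_i-b_{i+1}\in d_iD\setminus d_{i+1}D$, so
\[
X_{i+1}\ \subseteq\ b_{i+1}+(b_i-b_{i+1})\cO_L\ \subseteq\ X_i.
\]
The closed balls in the middle are nested, and a common point of these lies in every $X_i$.
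\end{proof}

\begin{theorem}\label{thm-HB}
Let $K\models\TO$, and let $L$ be a spherically complete immediate $\TO$-extension of $K$ or a $T$-$\kappa$-spherical completion of $K$. For each $\cO_L$-submodule $D$ of $L$, every $D$-bounded $T$-derivation $K\to L$ extends to a $D$-bounded $T$-derivation on $L$.
\end{theorem}
\begin{proof}
The first case is an instance of the second. Take a basis $(a_i)_{i<\alpha}$ as in (b), and extend the derivation to $K\langle a_j:j<i\rangle$ by recursion on $i\leq\alpha$. Proposition~\ref{prop-step} handles successor steps. At limit steps, the union of a chain of $D$-bounded $T$-derivations is again one.
\end{proof}

\begin{corollary}\label{cor-general}
Let $K\models\TdO$, and let $L$ be as in Theorem~\ref{thm-HB}. Then $L$ expands to a strict $\TdO$-extension of $K$.
\end{corollary}
\begin{proof}
Let $D$ be the $\cO_L$-module generated by $\der\smallo$, and extend $\der$ to a $D$-bounded $T$-derivation on $L$. Let $\phi\in K^\times$. If $\der\smallo\subseteq\phi\smallo$, then $\der\smallo_L\subseteq D\subseteq\phi\smallo_L$. Such a $\phi$ exists, so the extension is continuous. Since $\res(L)=\res(K)$, we have $\cO_L=\cO+\smallo_L$. Thus if $\der\cO\subseteq\phi\smallo$, then $\der\cO_L\subseteq\der\cO+D\subseteq\phi\smallo_L$.
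\end{proof}

\noindent
Combining this with Fact~\ref{fact-completion}(1), we obtain Theorem~\ref{thmA}.

\begin{corollary}\label{cor-power}
If $T$ is power bounded, then every model of $\TdO$ has a spherically complete immediate strict $\TdO$-extension.
\end{corollary}

\section{Examples}\label{sec-examples}
\noindent
From now on, $T$ is power bounded with field of exponents $\Lambda$. We need the following from~\cite{Mi96}: the power functions $x^\lambda$, $\lambda\in\Lambda$, are $\cL(\emptyset)$-definable, and if $E\models T$ and $F\colon E\to E$ is $\cL(E)$-definable and eventually nonzero, then $F(x)/x^\lambda$ has a limit in $E^\times$ as $x\to+\infty$, for some $\lambda\in\Lambda$.

\medskip\noindent
All our examples are built on one field. Let $\kk\models T$. By compactness, some extension of $\kk$ contains elements $t_0,t_1,\ldots$ with $t_n>\kk\langle t_{n+1},t_{n+2},\ldots\rangle$ for all $n$. These are independent over $\kk$. Set
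\[
R\ \coloneqq\ \kk\langle t_0,t_1,\ldots\rangle,
\]
and let $\cO_R$ be the convex hull of $\kk$. Then $R\models\TO$ and $t_0\succ t_1\succ\cdots\succ1$.

\begin{lemma}\label{lem-R}
The residue map sends $\kk$ onto $\res(R)$, and for each $y\succ1$ in $R$ there is $n$ with $y\succ t_n$. Let $\delta$ be a $T$-derivation on $R$, and let $D$ be an $\cO_R$-submodule of $R$ containing $\delta\kk$ and all $\delta t_n/t_n$. Then $\delta y\in yD$ for all $y\in R$.
\end{lemma}
\begin{proof}
Each element of $R$ lies in some $\kk\langle t_0,\ldots,t_m\rangle$, which we build from $\kk$ by adjoining $t_m,t_{m-1},\ldots,t_0$ in this order. Each step has the form $E\subseteq E\langle t\rangle$ with $t>E$, so each nonzero $y\in E\langle t\rangle$ can be written as
\[
y\ =\ et^\lambda(1+\epsilon),\qquad e\in E^\times,\quad\lambda\in\Lambda,\quad|\epsilon|<E^{>0}.
\]
By induction, each nonzero $y\in\kk\langle t_0,\ldots,t_m\rangle$ satisfies $y\sim ct_0^{\lambda_0}\cdots t_m^{\lambda_m}$ with $c\in\kk^\times$ and $\lambda_i\in\Lambda$. If all $\lambda_i$ vanish, then $y\sim c$. Otherwise, let $\lambda_i$ be the first nonzero exponent. Then $y\succ t_{i+1}$ if $\lambda_i>0$, and $y\prec1$ if $\lambda_i<0$. This proves the first sentence.

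The last assertion holds for $y\in\kk$. Assume it holds on $E$, and let $y=et^\lambda(1+\epsilon)$ be as above. Since
\[
\frac{\delta y}{y}\ =\ \frac{\delta e}{e}+\lambda\frac{\delta t}{t}+\frac{\delta\epsilon}{1+\epsilon}
\]
and $\lambda\in\kk$, it suffices to show $\delta\epsilon\in D$. Write $\epsilon=H(u,t)$, where $u\in E^n$ is independent and $H$ is an $\cL(\emptyset)$-definable $\cC^1$-function with open domain. Then
\[
\delta\epsilon\ =\ \sum_{i=1}^n u_i\nabla_iH(u,t)\,\frac{\delta u_i}{u_i}+t\nabla_{n+1}H(u,t)\,\frac{\delta t}{t}.
\]
It is therefore enough to show that $\nabla_iH(u,x)$, for $i\leq n$, and $x\nabla_{n+1}H(u,x)$ tend to $0$ as $x\to+\infty$ in $E$. We know that $H(u,x)\to0$.

If $|x\nabla_{n+1}H(u,x)|>\eta>0$ for all large $x$, then $|H(u,2x)-H(u,x)|\geq\eta/2$ for all large $x$ by the mean value theorem, which is impossible. Next let $i\leq n$, and suppose $|\nabla_iH(u,x)|>\eta>0$ for all $x>\rho$. By definable choice, we may take $\eta$ and $\rho$ to be the values at $u$ of $\cL(\emptyset)$-definable functions. As $u$ is independent, these functions are continuous near $u$. After halving $\eta$ and increasing $\rho$, we thus find a box around $u$ such that, for each $w$ in it, $H(w,x)\to0$, and $\nabla_iH(w,x)$ is defined and exceeds $\eta$ in absolute value for all $x>\rho$. Take $w\neq u$ in this box which differs from $u$ only in coordinate $i$. Then $|H(w,x)-H(u,x)|\geq\eta|w_i-u_i|$ for all $x>\rho$, again impossible.
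\end{proof}

\subsection{The stabilizer need not be a subspace}
Power bounded theories with nonarchimedean $\Lambda$ exist. For instance, a nonprincipal ultraproduct of the structures $(\R;+,\cdot,<,x\mapsto x^n)$ is o-minimal, being definable in an ultrapower of $\R_{\exp}$. By \L o\'s's theorem it defines no exponential function, so it is power bounded by~\cite{Mi96}, and it has an infinite exponent. An expansion by definitions makes its theory model complete.

\begin{example}\label{ex-stabilizer}
Suppose $\lambda\in\Lambda$ and $\lambda>\N$. Using Fact~\ref{fact-basis}, equip $R$ with the $T$-derivation given by $\der\kk=\{0\}$ and $\der t_n=t_0^nt_n$. Lemma~\ref{lem-R} gives $\der\smallo_R\subseteq\bigcup_nt_0^n\cO_R$. On the other hand, $\der(1/t_n)=-t_0^n/t_n\succ t_0^{n-1}$ for $n\geq1$. With $\gamma\coloneqq vt_0<0$, it follows that
\[
\Gamma(\der)\ =\ \{\alpha\in\Gamma_R:\alpha<n\gamma\text{ for all }n\}.
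\]
This set contains $\lambda\gamma$, so $\der$ is continuous and $R\models\TdO$. Clearly $\gamma\in S(\der)$. But $\lambda\gamma\in\Gamma(\der)$ and $0\notin\Gamma(\der)$, so $\lambda\gamma\notin S(\der)$. Thus $S(\der)$ is not a $\Lambda$-subspace.
\end{example}

\subsection{A differentially transcendental series}\label{subsec-series}
Now let $\Lambda$ be arbitrary and let $\kk\models\Td$. Extend the derivation of $\kk$ to $R$ by $\der t_n=nt_n$. By Lemma~\ref{lem-R} with $D=\cO_R$, the field $R$ has small derivation, and its differential residue field is $\kk$. Let $M$ be a spherically complete immediate strict $\TdO$-extension of $R$. Take $a\in M$ with
\begin{equation}\label{eq-a}
a-\sum_{l<n}t_l\ \preceq\ t_n\qquad\text{for all }n.
\end{equation}
Fix a monic operator $A\in\kk[\der]$, and set
\[
f\ \coloneqq\ A(a),\qquad K\ \coloneqq\ R\langle f,f',f'',\ldots\rangle\ \subseteq\ M.
\]
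Then $K\models\TdO$ has small derivation and differential residue field $\kk$. Since $\Gamma_K=\Gamma_R$ and $M$ is strict over $R$, it is also an immediate strict extension of $K$.

\begin{lemma}\label{lem-series}
The sequence $f,f',\ldots$ is independent over $R$, and for each $r$, all points of $\jet_rf+\cO_M^r$ have the same $\cL(R)$-type.
\end{lemma}
\begin{proof}
If $\der^iA=\sum_jb_j\der^j$, let $p_i\coloneqq\sum_jb_jX^j\in\kk[X]$. The polynomials $p_i$ are monic of distinct degrees, and $(\der^iA)(t_n)=p_i(n)t_n$. As $\der$ maps $t_n\cO_M$ into itself, \eqref{eq-a} gives
\begin{equation}\label{eq-f}
f^{(i)}-\sum_{l<n}p_i(l)t_l\ \preceq\ t_n\qquad\text{for all }i,n.
\end{equation}
Let $\theta_n$ be the $T$-derivation on $R$ with $\theta_nt_n=t_n$ which vanishes on $\kk$ and on all $t_l$ with $l\neq n$. It is small by Lemma~\ref{lem-R}, so Theorem~\ref{thm-HB} extends it to a small $T$-derivation on $M$. This extension maps $t_{n+1}\cO_M$ into itself. Hence \eqref{eq-f}, with $n+1$ in place of $n$, shows that $\theta_nf^{(i)}/t_n$ lies in $\cO_M$ and has residue $p_i(n)$.

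We prove by induction on $r$ that
\begin{equation}\label{eq-far}
f^{(r)}-y\ \succ\ 1\qquad\text{for all }y\in R\langle\jet_rf\rangle.
\end{equation}
By the inductive hypothesis, $\jet_rf$ is independent over $R$. So $y=H(e,\jet_rf)$, where $e$ is an independent tuple from $\kk\cup\{t_0,t_1,\ldots\}$ and $H$ is an $\cL(\emptyset)$-definable $\cC^1$-function with open domain. For all large $n$ we have $\theta_ne=0$, and hence
\[
\theta_n(f^{(r)}-y)\ =\ \sum_{i\leq r}s_i\,\theta_nf^{(i)},
\]
where $s_r=1$ and the $s_i\in M$ do not depend on $n$. Let $s\coloneqq\max_i|s_i|\geq1$. If $f^{(r)}-y\preceq1$, then the left side lies in $\cO_M$. Dividing by $st_n$ and taking residues gives $\sum_i\overline{s_i/s}\;p_i(n)=0$ for all large $n$. This contradicts the linear independence of the $p_i$. Thus \eqref{eq-far} holds, and $f,f',\ldots$ is independent over $R$.

The statement about types also goes by induction on $r$. Let $u\in\jet_rf+\cO_M^r$ and $w\in f^{(r)}+\cO_M$, and let $G\colon R^r\to R$ be $\cL(R)$-definable. By \eqref{eq-far} and Lemma~\ref{lem-R}, $f^{(r)}-G(\jet_rf)\succ t_n$ for some $n$. By \eqref{eq-f}, there is $c\in R$ with $f^{(r)}-c\preceq t_n$, and then $w-c\preceq t_n$. The inductive hypothesis and Lemma~\ref{lem-rv} give the middle step in
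\[
f^{(r)}-G(\jet_rf)\ \sim\ c-G(\jet_rf)\ \sim\ c-G(u)\ \sim\ w-G(u).
\]
The outer terms thus have the same sign, so $(u,w)$ and $\jet_{r+1}f$ have the same $\cL(R)$-type.
\end{proof}

\noindent
Our first application shows that Theorem~\ref{thmA} has no analog for commuting derivations.

\begin{proposition}\label{prop-commuting}
There is $K\models\TO$ with commuting small $T$-derivations $\der$ and $\theta$ which have no commuting strict extensions to a spherically complete immediate $\TO$-extension of $K$.
\end{proposition}
\begin{proof}
In the construction above, give $\kk$ the zero derivation and take $A=\der$. Then $f=a'$ and $\der\cO\subseteq\smallo$. Let $\theta$ be the $T$-derivation on $K$ with $\theta f=1$ which vanishes on $R\cup\{f',f'',\ldots\}$. The commutator $[\theta,\der]$ vanishes on $R\cup\{f,f',\ldots\}$. By symmetry of second derivatives it satisfies~\eqref{eq-chain} for $\cC^2$-functions, so it vanishes on $K$.

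We claim that $\theta\cO\subseteq\smallo$. Write $y\in\cO$ as $H(e,\jet_rf)$, with $r\geq1$, $e$ an independent tuple from $R$, and $H$ as in~\eqref{eq-chain}. Let $G(x)\coloneqq H(e,x,f',\ldots,f^{(r-1)})$, so $\theta y=G'(f)$. By Lemmas~\ref{lem-series} and~\ref{lem-rv}, $G$ is $\cC^1$ on $[f,f+1]$, the valuation of $G'$ is constant there, and $G(f+1)-G(f)\prec1$. The mean value theorem gives $\theta y\prec1$.

Suppose $\der$ and $\theta$ have strict extensions to a spherically complete immediate extension $N$ of $K$. Both then map $\cO_N$ into $\smallo_N$. Take $b\in N$ satisfying \eqref{eq-a} in place of $a$. For all $n$ we have $\der b-f\preceq t_n$ and $\theta b\preceq t_n$, so $\der b-f$ and $\theta b$ lie in $\cO_N$ by Lemma~\ref{lem-R}. Hence $\theta\der b-1\prec1$ and $\der\theta b\prec1$, and the extensions do not commute.
\end{proof}

\section{Uniqueness}\label{sec-unique}
\noindent
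Let $K\models\TdO$ have small derivation, and let $M$ and $N$ be spherically complete immediate $\TdO$-extensions of $K$ with small derivation. Note that strict extensions of $K$ have small derivation.

\subsection{Jets of pseudolimits}
In this subsection and the next, fix $a\in M\setminus K$ and put $\cA\coloneqq\cA(a|K)$. For $c\in K$ and $d\in K^\times$, let $\tau_{c,d}$ be the invertible $K$-affine map on $r$-tuples $u=(u_0,\ldots,u_{r-1})$ with coordinates
\[
\tau_{c,d}(u)_m\ \coloneqq\ c^{(m)}+\sum_{i\leq m}\binom{m}{i}d^{(m-i)}u_i\qquad(m<r).
\]
This is the affine conjugation of~\cite[Section 2]{Ka22}; it satisfies $\tau_{c,d}(\jet_rz)=\jet_r(c+dz)$. Set
\[
I_M\ \coloneqq\ \bigcap_{(c,d)\in\cA}d\smallo_M,\qquad P_r(M)\ \coloneqq\ \bigcap_{(c,d)\in\cA}\tau_{c,d}(\smallo_M^r),
\]
and define $I_N$ and $P_r(N)$ in the same way. Then $P_1(M)=a+I_M$, which is disjoint from $K$ by Lemma~\ref{lem-approx}(1). Since $\{vd:(c,d)\in\cA\}$ has no largest element, $P_1(N)$ is the intersection of the nested closed balls $c+d\cO_N$, so it is nonempty. The following hold for $M$, and likewise for $N$.
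\begin{enumerate}
\item[(P1)] If $y\in P_1(M)$, then $\jet_ry\in P_r(M)$, because the derivation is small.
\item[(P2)] $P_r(M)$ is a coset of an $\cO_M$-submodule of $M^r$, so it contains the line segment between any two of its points.
\item[(P3)] If $I_M\neq\{0\}$, then $P_r(M)$ is open. Indeed, take $g\in I_M\cap K^\times$. For $(c,d)\in\cA$, the Leibniz rule gives $\tau_{0,g}=\tau_{0,d}\circ\tau_{0,g/d}$, and the matrix of $\tau_{0,g/d}$ has entries in $\smallo$. So $P_r(M)$ is invariant under translation by the open set $\tau_{0,g}(\cO_M^r)$.
\item[(P4)] For each $r$ and $(c,d)\in\cA$, there is a $K$-affine function $H_{c,d}$ of $r$ variables such that
\[
(u,w)\in\tau_{c,d}(\smallo_M^{r+1})\ \Longleftrightarrow\ u\in\tau_{c,d}(\smallo_M^r)\ \text{ and }\ w-H_{c,d}(u)\prec d.
\]
This holds because $\tau_{c,d}$ is triangular with diagonal entries $d$. The same function serves for $N$.
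\end{enumerate}
Call $r$ \textbf{determined} if all points of $P_r(M)$ and of $P_r(N)$ have one and the same $\cL(K)$-type. Thus $0$ is determined. The least $r$ such that $r+1$ is not determined plays the role of the least order of a vanishing function in~\cite[Section 5]{Ka22}.

\begin{lemma}\label{lem-equation}
Suppose $r$ is determined and $r+1$ is not. Then $r\geq1$, and there is an $\cL(K)$-definable function $G\colon K^r\to K$ such that $y^{(r)}-G(\jet_ry)$ lies in $I_M$ for all $y\in P_1(M)$, and in $I_N$ for all $y\in P_1(N)$.
\end{lemma}
\begin{proof}
Take points $(u,w)$ and $(\tilde u,\tilde w)$ of $P_{r+1}(M)\cup P_{r+1}(N)$ with different $\cL(K)$-types. As $u$ and $\tilde u$ have the same type, there is an $\cL(K)$-definable $G$ such that $w-G(u)$ and $\tilde w-G(\tilde u)$ have different signs.

Let $(c,d)\in\cA$, and suppose that $H_{c,d}-G\succeq d$ at some point of $P_r(M)\cup P_r(N)$. By Lemma~\ref{lem-rv}, there is $e\in K$ with $e\succeq d$ such that $H_{c,d}-G\sim e$ at every such point. Then (P4) gives $w-G(u)\sim e$ and $\tilde w-G(\tilde u)\sim e$, contradicting the choice of $G$. So $H_{c,d}-G\prec d$ on $P_r(M)\cup P_r(N)$. By (P1) and (P4), we get $y^{(r)}-G(\jet_ry)\prec d$ for all $y\in P_1(M)\cup P_1(N)$, as required. Finally, if $r=0$, then $G$ is an element of $K$ with $a-G\in I_M$, which is impossible.
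\end{proof}

\subsection{Solving the equation}
For $A\in M[\der]$, let $v(A)$ be the least valuation of a coefficient of $A$. Then $vA(z)\geq v(A)$ for $z\in\cO_M$. For $g\in M^\times$, the product $Ag\in M[\der]$ is the operator $z\mapsto A(gz)$.

\begin{fact}[\cite{ADH17}, Section 4.5 and Theorem 6.0.1]\label{fact-vA}
Let $A\in M[\der]$ be nonzero. Since $M$ has small derivation, $v(Ag)$ depends only on $vg$, and the resulting map $v_A\colon\Gamma\to\Gamma$, $vg\mapsto v(Ag)$, is a strictly increasing bijection.
\end{fact}

\noindent
The last step of the next proof is the usual minimal ball argument for spherically complete spaces; see~\cite{Ku11}.

\begin{proposition}\label{prop-solve}
Suppose $\res(K)$ is linearly surjective and $r$ is determined. Let $G\colon K^r\to K$ be $\cL(K)$-definable, and suppose $\Phi(y)\coloneqq y^{(r)}-G(\jet_ry)$ lies in $I_M$ for all $y\in P_1(M)$. Then $\Phi$ has a zero in $P_1(M)$. The same holds with $N$ in place of $M$.
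\end{proposition}
\begin{proof}
We argue in $M$; the proof for $N$ is identical. Suppose $\Phi$ has no zero in $P_1(M)$. Then $I_M\neq\{0\}$, so $P_r(M)$ is open. Hence $G$ is $\cC^1$ near some point of $P_r(M)$, and thus near every point, since they all have the same type. For $u\in P_r(M)$, set
\[
A_u\ \coloneqq\ \der^r-\sum_{i<r}\nabla_iG(u)\,\der^i\ \in\ M[\der].
\]
Fix one of these operators and call it $A$. For $g\in K^\times$, the coefficients of $A_ug$ are $\cL(K)$-definable functions of $u$. Lemma~\ref{lem-rv} therefore gives
\[
v(A_ug-Ag)\ >\ v(Ag)\qquad\text{for all }u\in P_r(M),\ g\in K^\times.
\]
Let $y\in P_1(M)$, $g\in I_M\cap K^\times$, and $z\in\cO_M$, so $y+gz\in P_1(M)$. By (P1), (P2), and the mean value theorem on the segment from $\jet_ry$ to $\jet_r(y+gz)$, there is $u\in P_r(M)$ with $\Phi(y+gz)-\Phi(y)=A_u(gz)$. Consequently,
\begin{equation}\label{eq-linear}
v\big(\Phi(y+gz)-\Phi(y)-(Ag)(z)\big)\ >\ v(Ag).
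\end{equation}

For each $y\in P_1(M)$, Fact~\ref{fact-vA} and $\Gamma_M=\Gamma$ provide $g_y\in K^\times$ with $v(Ag_y)=v\Phi(y)$. The leading coefficient of $Ag_y$ is $g_y$, so $g_y\preceq\Phi(y)$. In particular, $g_y\in I_M$. Thus the closed ball $B_y\coloneqq y+g_y\cO_M$ lies in $P_1(M)$, and \eqref{eq-linear} applies with $g=g_y$. It shows that each $x\in B_y$ satisfies $\Phi(x)\preceq\Phi(y)$, so that $g_x\preceq g_y$ and $B_x\subseteq B_y$.

Any chain of balls $B_y$ has a common point $x$, and $B_x$ is contained in all of them. By Zorn's lemma, some $B_y$ is minimal. The operator $\Phi(y)^{-1}Ag_y$ has coefficients in $\cO_M$, not all in $\smallo_M$. By linear surjectivity, there is $z\in\cO_M$ with $(Ag_y)(z)\sim-\Phi(y)$. For $x\coloneqq y+g_yz$, inequality \eqref{eq-linear} gives $\Phi(x)\prec\Phi(y)$. Then $g_x\prec g_y$, so $B_x$ is a proper subset of $B_y$, a contradiction.
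\end{proof}

\subsection{The uniqueness theorem and its converse}

\begin{theorem}\label{thm-unique}
Suppose $K$ has small derivation and $\res(K)$ is linearly surjective. Then any two spherically complete immediate $\TdO$-extensions $M$ and $N$ of $K$ with small derivation are isomorphic over $K$.
\end{theorem}
\begin{proof}
By Zorn's lemma, there is a maximal isomorphism over $K$ between $\TdO$-submodels of $M$ and $N$. Identify its domain with its image and replace $K$ by this field; the hypotheses are preserved. If $K=M$, then $K$ is spherically complete, so it has no proper immediate extension and $K=N$. Suppose toward contradiction that $a\in M\setminus K$, and use the notation above.

If every $r$ is determined, take any $b\in P_1(N)$. By (P1), there is an $\cL(K)$-isomorphism $K\langle a,a',\ldots\rangle\to K\langle b,b',\ldots\rangle$ sending each $a^{(i)}$ to $b^{(i)}$.

Otherwise, take $r$ which is determined while $r+1$ is not, and take $G$ as in Lemma~\ref{lem-equation}, so $r\geq 1$. Proposition~\ref{prop-solve} gives $\tilde a\in P_1(M)$ and $b\in P_1(N)$ with $\tilde a^{(r)}=G(\jet_r\tilde a)$ and $b^{(r)}=G(\jet_rb)$. Then $\tilde a\notin K$. As $r$ is determined, there is an $\cL(K)$-isomorphism $K\langle\jet_r\tilde a\rangle\to K\langle\jet_rb\rangle$ sending $\jet_r\tilde a$ to $\jet_rb$, and hence $\tilde a^{(r)}$ to $b^{(r)}$.

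In both cases, the remarks before Fact~\ref{fact-basis} show that the domain is closed under $\der$ and that the isomorphism commutes with $\der$. It respects the valuation rings by Lemma~\ref{lem-rv}. This contradicts maximality.
\end{proof}

\noindent
An $H$-field for which uniqueness fails was constructed in~\cite[Section 8]{ADH18}. We finish the proof of Theorem~\ref{thmD} by showing that it fails over every residue field not covered by Theorem~\ref{thm-unique}.

\begin{proposition}\label{prop-nonunique}
Suppose $\kk\models\Td$ is not linearly surjective. Then some $K\models\TdO$ with small derivation and differential residue field $\kk$ has two spherically complete immediate strict $\TdO$-extensions which are not isomorphic over $K$.
\end{proposition}
\begin{proof}
Take a monic $A\in\kk[\der]$ and $e\in\kk\setminus A(\kk)$. Let $R\subseteq K\subseteq M$, $a$, and $f=A(a)$ be as in Subsection~\ref{subsec-series}. All derivatives of $e$ lie in $\kk\subseteq\cO_M$. By Lemmas~\ref{lem-series} and~\ref{lem-rv}, there is thus an automorphism $\sigma$ of the $\TO$-model $K$ over $R$ which sends each $f^{(i)}$ to $(f+e)^{(i)}$. It commutes with $\der$, as it does so on generators.

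The inclusion $K\to M$ and its composite with $\sigma$ both make $M$ a spherically complete immediate strict extension of $K$. If these two extensions were isomorphic over $K$, then $\sigma$ would extend to an automorphism of the $\TdO$-model $M$. Since $\sigma$ fixes $R$, the element $\sigma a$ would also satisfy \eqref{eq-a}. So $z\coloneqq\sigma a-a$ would satisfy $z\preceq t_n$ for all $n$, and hence $z\in\cO_M$ by Lemma~\ref{lem-R}. But $A(z)=\sigma f-f=e$, so $A(\bar z)=e$ in $\kk$, contrary to the choice of $e$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADH17}
M.~Aschenbrenner, L.~van den Dries, and J.~van der Hoeven,
\emph{Asymptotic differential algebra and model theory of transseries},
Annals of Mathematics Studies, vol.~195, Princeton University Press, 2017.

\bibitem{ADH18}
M.~Aschenbrenner, L.~van den Dries, and J.~van der Hoeven,
\emph{Maximal immediate extensions of valued differential fields},
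Proc. Lond. Math. Soc. (3) \textbf{117} (2018), 376--406.

\bibitem{vdD98}
L.~van den Dries,
\emph{Tame topology and o-minimal structures},
London Mathematical Society Lecture Note Series, vol.~248, Cambridge University Press, 1998.

\bibitem{DL95}
L.~van den Dries and A.~H. Lewenberg,
\emph{$T$-convexity and tame extensions},
J. Symbolic Logic \textbf{60} (1995), 74--102.

\bibitem{DPC19}
L.~van den Dries and N.~Pynn-Coates,
\emph{On the uniqueness of maximal immediate extensions of valued differential fields},
J. Algebra \textbf{519} (2019), 87--100.

\bibitem{FK21}
A.~Fornasiero and E.~Kaplan,
\emph{Generic derivations on o-minimal structures},
J. Math. Log. \textbf{21} (2021), 2150007.

\bibitem{Fr24}
P.~Freni,
\emph{$T$-convexity, weakly immediate types, and $T$-$\lambda$-spherical completions of o-minimal structures},
arXiv:2404.07646.

\bibitem{In52}
A.~W. Ingleton,
\emph{The Hahn--Banach theorem for non-Archimedean-valued fields},
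Proc. Cambridge Philos. Soc. \textbf{48} (1952), 41--45.

\bibitem{Ka22}
E.~Kaplan,
\emph{$T$-convex $T$-differential fields and their immediate extensions},
Pacific J. Math. \textbf{320} (2022), 261--298.

\bibitem{KPC23}
E.~Kaplan and N.~Pynn-Coates,
\emph{Monotone $T$-convex $T$-differential fields},
arXiv:2309.13951.

\bibitem{Ku11}
F.-V. Kuhlmann,
\emph{Maps on ultrametric spaces, Hensel's lemma, and differential equations over valued fields},
Comm. Algebra \textbf{39} (2011), 1730--1776.

\bibitem{KKS97}
F.-V. Kuhlmann, S.~Kuhlmann, and S.~Shelah,
\emph{Exponentiation in power series fields},
Proc. Amer. Math. Soc. \textbf{125} (1997), 3177--3183.

\bibitem{Mi96}
C.~Miller,
\emph{A growth dichotomy for o-minimal expansions of ordered fields},
Logic: from foundations to applications, Oxford University Press, 1996, pp.~385--399.

\bibitem{PC20}
N.~Pynn-Coates,
\emph{Differential-henselianity and maximality of asymptotic valued differential fields},
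Pacific J. Math. \textbf{308} (2020), 179--205.

\bibitem{Te16}
M.~Temkin,
\emph{Metrization of differential pluriforms on Berkovich analytic spaces},
Nonarchimedean and tropical geometry, Simons Symposia, Springer, 2016, pp.~195--285.

\end{thebibliography}

\end{document}
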